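\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\E}{\mathbb{E}_{\infty}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SJ}{\mathbb{S}^{\mathcal{J}}}
\newcommand{\OJ}{\Omega^{\mathcal{J}}}
\newcommand{\GL}{\mathrm{GL}_1^{\mathcal{J}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\PreLog}{\mathrm{PreLog}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\chlet}{\mathrm{chl\acute{e}t}}

\title{A Short Proof of Log \'Etale Rigidity}
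\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Lundemo's log \'etale rigidity theorem, which says that truncating a connective log ring spectrum does not change its category of charted log \'etale algebras. The main point is that a log structure is a principal fibration over its inverse image along a thickening. The proof uses no log cotangent complex, repletion, or log square-zero extensions. Its only input from deformation theory is \'etale rigidity for ordinary $\E$-rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\'Etale algebras over a commutative ring do not detect nilpotent elements. In higher algebra, they do not detect higher homotopy groups either. Following \cite{Lur17}, we call a map of $\E$-rings $B \to A$ \emph{\'etale} if $\pi_0(A)$ is an \'etale $\pi_0(B)$-algebra and $\pi_*(A) \cong \pi_0(A) \otimes_{\pi_0(B)} \pi_*(B)$ via the natural map. Such maps are stable under base-change. By \cite[Theorem 7.5.0.6]{Lur17}, the functor $\pi_0$ identifies \'etale $B$-algebras with \'etale $\pi_0(B)$-algebras. We shall use this in the following form:

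\begin{theorem}[Lurie's \'etale rigidity]\label{thm:lurie}
Let $B \to B'$ be a map of connective $\E$-rings that induces an isomorphism on $\pi_0$. Then the functor
\[B' \otimes_B - \colon \CAlg^{\et}_{B/} \longrightarrow \CAlg^{\et}_{B'/}\]
is an equivalence.
\end{theorem}

\subsection{Logarithmic geometry}
Tamely ramified extensions fall outside the scope of Theorem \ref{thm:lurie}, but they often become \'etale in the sense of log geometry \cite{Kat89}. A homotopical example is the inclusion $\ell_p \to \mathrm{ku}_p$ of the Adams summand, which Sagave \cite{Sag14} studied using a graded version of Rognes' log ring spectra \cite{Rog09}. Lundemo proved a rigidity theorem that covers this example \cite[Theorems 1.3 and 8.15]{Lun23}:

\begin{theorem}[Precise statement in Theorem \ref{thm:precise}]\label{thm:main}
Let $(R,P)$ be a connective pre-log ring spectrum. Base-change along $(R,P) \to (\pi_0(R),P)$ is an equivalence between the categories of charted log \'etale algebras over the logifications of these two pre-log ring spectra.
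\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}, under the same hypotheses.

\subsection{The original proof}
The difficult part of Theorem \ref{thm:main} is full faithfulness. In \cite{Lun23}, it is deduced from a deformation theory for log ring spectra, in three steps.
\begin{enumerate}
\item A log cotangent complex is constructed from a replete tangent bundle. It is compared with log topological Andr\'e--Quillen homology, and is thereby shown to vanish on charted log \'etale maps.
\item Strict square-zero extensions are shown to be classified by log derivations. This relies on repletion and the Bousfield--Friedlander theorem.
\item A log Postnikov tower is constructed and shown to converge, so that maps can be lifted one stage at a time.
\end{enumerate}
These results are of independent interest, and we neither use nor reprove them.

\subsection{A proof outline}
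Let us say that a map of connective $\E$-rings is a \emph{thickening} if its fiber $I$ satisfies $\pi_i(I) = 0$ for $i \le 0$. A thickening induces an isomorphism on $\pi_0$. We shall lift maps along an arbitrary thickening in one step.

Suppose that $B \to B'$ is a thickening and that $N$ is a log structure on $B$, with inverse image log structure $N'$ on $B'$. Then $N'$ is the homotopy quotient of $N$ by the group $K$ of units of $B$ that reduce to $1$ in $B'$. Hence there is a fiber sequence of $\E$-spaces
\begin{equation}\label{eq:intro}
N \longrightarrow N' \longrightarrow BK.
\end{equation}
Since $BK$ is an infinite loop space, a lifting problem against $N \to N'$ is a question about maps of spectra. One of the two conditions defining a log \'etale chart makes the relevant mapping spectrum vanish. The other condition lets Theorem \ref{thm:lurie} lift the map of rings. This gives:

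\begin{theorem}\label{thm:lifting}
Let $(R,P) \to (A,M)$ be a log \'etale chart, and let $(B,N)$ be a log ring spectrum under $(R,P)$. Let $B \to B'$ be a thickening, and let $(B',N')$ be the logification of $(B',N)$. Then the map
\[\Map_{(R,P)/}\big((A,M),(B,N)\big) \longrightarrow \Map_{(R,P)/}\big((A,M),(B',N')\big)\]
of spaces of pre-log maps is an equivalence.
\end{theorem}

Full faithfulness in Theorem \ref{thm:main} is the case $B' = \pi_0(R) \otimes_R B$.

\subsection{Relation to earlier work}
The model for our argument is Kato's proof of the chart criterion for log \'etaleness \cite[Proposition 3.4]{Kat89}. It uses that an integral log structure on a square-zero thickening is a torsor under $1+I$ over its reduction; see also \cite[Section IV.2.1]{Ogu18}. The sequence \eqref{eq:intro} is a homotopical form of that fact. It needs no integrality hypothesis, because homotopy orbits give a principal fibration whether or not the action is free. It needs no square-zero hypothesis, because we never linearize $K$ and only use its homotopy groups.

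For split square-zero extensions, the reduction of monoid lifting problems to maps of spectra appears in the work of Rognes \cite[Section 11]{Rog09} and Sagave \cite{Sag14} on log derivations. The pushout formula \eqref{eq:pushout} below is proved for square-zero extensions in \cite[Lemma 7.6]{Lun23}. Our argument for essential surjectivity is the one in \cite{Lun23}, and we include it in full. More recently, Zhang \cite{Zha26} has extended the replete formalism to treat ungraded $\E$-log rings and animated log rings, including the invariance of log \'etale algebras under square-zero extensions. What the present paper adds is that \eqref{eq:intro} can replace all three steps of the original proof.

\subsection{Outline}
Section \ref{sec:background} fixes definitions and lists the standard facts that we use. In Section \ref{sec:thickenings} we construct \eqref{eq:intro} and prove Theorem \ref{thm:lifting}. We deduce Theorem \ref{thm:main} in Section \ref{sec:rigidity}.

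\section{Logarithmic ring spectra}\label{sec:background}

We work with $\infty$-categories throughout. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. An unadorned $\otimes$ is formed over the sphere spectrum.

\subsection{$\E$-spaces}\label{subsec:einfty}
Let $\Mon$ be the category of $\E$-spaces. We shall use two standard facts.
\begin{enumerate}
\item[(a)] The functor $\Omega^\infty$ identifies connective spectra with grouplike $\E$-spaces \cite[Remark 5.2.6.26]{Lur17}. As a functor from connective spectra to $\Mon$, it has a left adjoint $\gamma$, given by group completion. It also has a right adjoint, given by the invertible components, and so it preserves pushouts.
\item[(b)] Limits in $\Mon$ are formed on underlying spaces, and the underlying space of a pushout $X \sqcup_Z Y$ is the realization of the bar construction $X \times Z^{\times \bullet} \times Y$ \cite[Sections 3.2 and 4.4.2]{Lur17}. In particular, for a map $K \to N$ in $\Mon$, the map $N \sqcup_K * \to * \sqcup_K *$ is the projection $N_{hK} \to BK$ from the homotopy orbits. If $K$ is grouplike, then it acts on $N$ by equivalences, and $N \to N_{hK} \to BK$ is a fiber sequence \cite[Proposition 1.6]{Seg74}.
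\end{enumerate}

\subsection{Graded $\E$-spaces}\label{subsec:graded}
A \emph{graded $\E$-space} is an object of $\Mon_{/QS^0}$. By \cite[Theorem 1.7]{SS12}, this is the category presented by the commutative $\J$-space monoids used in \cite{Lun23}, via $M \mapsto (M_{h\J} \to B\J \simeq QS^0)$. Pullbacks and pushouts of graded $\E$-spaces are computed in $\Mon$. We keep the same symbol for a graded $\E$-space and its underlying $\E$-space, so that $\gamma(M)$ is the connective spectrum associated with $M$ in \cite[Section 3]{Sag16}.

There is an adjunction \cite[Section 4]{SS12}
\[\SJ[-] \colon \Mon_{/QS^0} \rightleftarrows \CAlg \colon \OJ.\]
The fiber of $\OJ(B) \to QS^0$ over a point of degree $d$ is $\Omega^\infty\Sigma^{-d}B$, naturally in $B$. Indeed, in the model of $\J$-spaces, the fibers are the values $\OJ(B)(\mathbf{m},\mathbf{n}) = \Omega^n B_m$ for $m \ge 1$ and $B$ positive fibrant; compare \cite[Proof of Proposition 4.1]{Sag16}. The \emph{graded units} $\GL(B) \subseteq \OJ(B)$ form the grouplike $\E$-space consisting of the components that represent units of the graded ring $\pi_*(B)$.

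\subsection{Pre-log and log ring spectra}
A \emph{pre-log ring spectrum} $(A,M)$ is an $\E$-ring $A$ and a graded $\E$-space $M$, together with a map $M \to \OJ(A)$, or equivalently a map $\SJ[M] \to A$. It is \emph{connective} if both $A$ and $\SJ[M]$ are connective. A ring map $A \to A'$ gives a pre-log ring spectrum $(A',M)$ by composition.

Pushouts in the resulting category $\PreLog$ are formed separately in the two variables. For $(A,M)$ and $(B,N)$ under $(R,P)$, set $C = R \otimes_{\SJ[P]} \SJ[M]$. A map $(A,M) \to (B,N)$ under $(R,P)$ consists of a map $M \to N$ under $P$ and an extension over $A$ of the ring map $C \to B$ that it induces. In other words,
\begin{equation}\label{eq:maps}
\Map_{(R,P)/}\big((A,M),(B,N)\big) \simeq \Map_{P/}(M,N) \times_{\Map_{R/}(C,B)} \Map_{R/}(A,B).
\end{equation}

Write $M^\circ = M \times_{\OJ(A)} \GL(A)$. We say that $(A,M)$ is \emph{log} if $M^\circ \to \GL(A)$ is an equivalence. The inclusion $\Log \subseteq \PreLog$ of the full subcategory of log ring spectra has a left adjoint \cite[Lemmas 3.12 and 6.4]{Sag14}. This is the \emph{logification}
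\[(A,M)^a = (A,M^a), \qquad M^a = M \sqcup_{M^\circ} \GL(A).\]

\subsection{Log \'etale charts}
The following is the notion of \cite[Definitions 8.8 and 8.11]{Lun23}. We have written the standing connectivity assumption of \cite[Section 8]{Lun23} into the definition.

\begin{definition}\label{def:chart}
A map $(R,P) \to (A,M)$ of connective pre-log ring spectra is a \emph{log \'etale chart} if
\begin{enumerate}
\item the map $C = R \otimes_{\SJ[P]} \SJ[M] \to A$ is \'etale; and
\item $A \otimes Q \simeq 0$, where $Q$ is the cofiber of $\gamma(P) \to \gamma(M)$.
\end{enumerate}
We write $\Log^{\chlet,P}_{(R,P)^a/}$ for the full subcategory of $\Log_{(R,P)^a/}$ spanned by the logifications of log \'etale charts with source $(R,P)$.
\end{definition}

\section{Lifting along thickenings}\label{sec:thickenings}

\subsection{The principal fibration}
We begin by constructing the sequence \eqref{eq:intro}.

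\begin{proposition}\label{prop:principal}
Let $B \to B'$ be a thickening with fiber $I$. Let $(B,N)$ be a log ring spectrum, and let $(B',N') = (B',N)^a$. Then there is a connective spectrum $k$, with $\pi_i(k) \cong \pi_i(I)$ as abelian groups for all $i$, and a cartesian square
\[\begin{tikzcd}[row sep = small]
N \ar{r} \ar{d} & N' \ar{d} \\
{*} \ar{r} & \Omega^\infty \Sigma k
\end{tikzcd}\]
in $\Mon$, whose top map is the canonical one.
\end{proposition}

\begin{proof}
If $B \simeq 0$, then $B \to B'$ is an equivalence and we take $k = 0$. Otherwise $B$ and $B'$ are non-zero and connective, so their homogeneous units lie in degree $0$. Since $\pi_0(B) \cong \pi_0(B')$, it follows that $G := \GL(B)$ is the preimage of $G' := \GL(B')$ under $\OJ(B) \to \OJ(B')$.

This has two consequences. First, the preimage of $G'$ in $N$ is the preimage of $G$, which is equivalent to $G$ because $(B,N)$ is log. The formula for the logification therefore reads
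\begin{equation}\label{eq:pushout}
N' \simeq N \sqcup_G G'.
\end{equation}
Second, by Section \ref{subsec:graded}, each fiber of $G \to G'$ is a fiber of $\Omega^\infty B \to \Omega^\infty B'$. As a space, it is thus equivalent to the connected space $\Omega^\infty I$. In particular, $G \to G'$ is surjective on $\pi_0$. Its fiber $K$ over the unit is a connected $\E$-space, so that $K = \Omega^\infty k$ for a connective spectrum $k$ with the same homotopy groups as $I$.

By the surjectivity on $\pi_0$, the fiber sequence $K \to G \to G'$ corresponds to a cofiber sequence of connective spectra. Fact (a) of Section \ref{subsec:einfty} then gives $G' \simeq G \sqcup_K *$ in $\Mon$. Substituting this in \eqref{eq:pushout}, we obtain $N' \simeq N \sqcup_K *$ under $N$. The map $N \to *$ now induces a square
\[\begin{tikzcd}[row sep = small]
N \ar{r} \ar{d} & N \sqcup_K {*} \ar{d} \\
{*} \ar{r} & {*} \sqcup_K {*}
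\end{tikzcd}\]
in $\Mon$. It is cartesian by fact (b), and $* \sqcup_K * \simeq \Omega^\infty \Sigma k$ by fact (a).
\end{proof}

\subsection{Unique lifting}
Condition (2) of Definition \ref{def:chart} enters through the following lemma.

\begin{lemma}\label{lem:vanishing}
Let $(R,P) \to (A,M)$ be a log \'etale chart. Let $k$ be a connective spectrum, each of whose homotopy groups admits a $\pi_0(A)$-module structure. Then
\[\Map_{\Mon}(M,\Omega^\infty\Sigma k) \longrightarrow \Map_{\Mon}(P,\Omega^\infty\Sigma k)\]
is an equivalence.
\end{lemma}

\begin{proof}
By adjunction, this map is $\Omega^\infty$ of $\map(\gamma(M),\Sigma k) \to \map(\gamma(P),\Sigma k)$. It thus suffices to show that $\map(Q,k) \simeq 0$. Each Eilenberg--Mac Lane spectrum $H\pi_i(k)$ admits an $A$-module structure via $A \to \pi_0(A)$, so
\[\map(Q,H\pi_i(k)) \simeq \map_A(A \otimes Q, H\pi_i(k)) \simeq 0.\]
By induction, $\map(Q,\tau_{\le n}k) \simeq 0$ for all $n$. We conclude since $k \simeq \lim_n \tau_{\le n}k$.
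\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
We must show that the top map is an equivalence in the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[row sep = small, column sep = small]
\Map_{(R,P)/}\big((A,M),(B,N)\big) \ar{r} \ar{d} & \Map_{(R,P)/}\big((A,M),(B',N')\big) \ar{d} \\
\Map_{P/}(M,N) \ar{r} & \Map_{P/}(M,N').
\end{tikzcd}
\end{equation}
If its target is empty, then so is its source. We may therefore assume that there is a ring map $\pi_0(A) \to \pi_0(B') \cong \pi_0(B)$. The fiber $I$ of $B \to B'$ is a $B$-module, so its homotopy groups admit $\pi_0(A)$-module structures. Hence Lemma \ref{lem:vanishing} applies to the spectrum $k$ of Proposition \ref{prop:principal}.

We first show that the bottom map of \eqref{eq:square} is an equivalence. Its fiber over a given map $M \to N'$ is the space of diagonal fillers of the left-hand square in
\[\begin{tikzcd}
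P \ar{r} \ar{d} & N \ar{r} \ar{d} & {*} \ar{d} \\
M \ar{r} \ar[dashed]{ur} & N' \ar{r} & \Omega^\infty\Sigma k.
\end{tikzcd}\]
We may compute this space in $\Mon$, disregarding the gradings, because $(\Mon_{/QS^0})_{/N'} \simeq \Mon_{/N'}$. The right-hand square is cartesian by Proposition \ref{prop:principal}, so the space is equivalent to that of fillers of the outer rectangle. These are the null-homotopies of $M \to \Omega^\infty\Sigma k$ that extend the given null-homotopy on $P$. By Lemma \ref{lem:vanishing}, they form a contractible space.

It remains to compare the vertical fibers of \eqref{eq:square}. A point of $\Map_{P/}(M,N)$ makes $B$, and hence $B'$, an algebra over $C = R \otimes_{\SJ[P]} \SJ[M]$. By \eqref{eq:maps}, the induced map of vertical fibers is $\Map_{C/}(A,B) \to \Map_{C/}(A,B')$. By extension of scalars, this is the map
\[\Map_{B/}(B \otimes_C A, B) \longrightarrow \Map_{B'/}(B' \otimes_C A, B')\]
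induced by $B' \otimes_B -$. Since $C \to A$ is \'etale, both $B \otimes_C A$ and $B$ are \'etale $B$-algebras. The map is therefore an equivalence by Theorem \ref{thm:lurie}.
\end{proof}

\section{Log \'etale rigidity}\label{sec:rigidity}

Fix a connective pre-log ring spectrum $(R,P)$. For an $R$-algebra $B$, we write $B_0 = \pi_0(R) \otimes_R B$, so that $R_0 = \pi_0(R)$. If $B$ is connective, then $B \to B_0$ is a thickening, as its fiber is $\tau_{\ge 1}(R) \otimes_R B$.

Let $F \colon \Log_{(R,P)^a/} \to \Log_{(R_0,P)^a/}$ denote base-change, that is, pushout in $\Log$ along $(R,P)^a \to (R_0,P)^a$. Logification preserves pushouts, so
\begin{equation}\label{eq:basechange}
F\big((B,N)^a\big) \simeq (B_0,N)^a
\end{equation}
for every pre-log ring spectrum $(B,N)$ under $(R,P)$. The case $(B,N) = (R,P^a)$ shows that $(R_0,P)^a \simeq (R_0,P^a)^a$. This is the log Postnikov truncation, denoted $(\pi_0(R),P^a_{\le 0})$ in \cite{Lun23}. The following is thus the statement of \cite[Theorem 8.15]{Lun23}.

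\begin{theorem}\label{thm:precise}
Base-change restricts to an equivalence of categories
\[F \colon \Log^{\chlet,P}_{(R,P)^a/} \xrightarrow{\ \simeq\ } \Log^{\chlet,P}_{(\pi_0(R),P)^a/}.\]
\end{theorem}

\begin{proof}
Both conditions of Definition \ref{def:chart} are stable under base-change. So if $(R,P) \to (A,M)$ is a log \'etale chart, then so is $(R_0,P) \to (A_0,M)$. By \eqref{eq:basechange}, the functor $F$ restricts as claimed.

\emph{Full faithfulness.} Let $X$ and $Y$ be objects of the source. Write $X = (A,M)^a$ for a log \'etale chart $(R,P) \to (A,M)$, and write $Y = (B,N)$, a log ring spectrum with $B$ connective. By \eqref{eq:basechange} and the universal properties of base-change and logification, the map $\Map(X,Y) \to \Map(FX,FY)$ identifies with
\[\Map_{(R,P)/}\big((A,M),(B,N)\big) \longrightarrow \Map_{(R,P)/}\big((A,M),(B_0,N)^a\big).\]
This is an equivalence by Theorem \ref{thm:lifting}, applied to the thickening $B \to B_0$.

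\emph{Essential surjectivity.} Let $(R_0,P) \to (A',M)$ be a log \'etale chart. The ring $C = R \otimes_{\SJ[P]} \SJ[M]$ is connective, and $A'$ is \'etale over $C_0 \simeq R_0 \otimes_{\SJ[P]} \SJ[M]$. Applying Theorem \ref{thm:lurie} to $C \to C_0$, we obtain an \'etale, hence connective, $C$-algebra $A$ with $A_0 \simeq A'$ as $C_0$-algebras.

The composite $\SJ[M] \to C \to A$ defines a pre-log ring spectrum $(A,M)$ under $(R,P)$, and $F((A,M)^a) \simeq (A',M)^a$ by \eqref{eq:basechange}. The map $(R,P) \to (A,M)$ satisfies condition (1) of Definition \ref{def:chart} by construction. For condition (2), note that $A \otimes Q$ is a connective $R$-module with
\[\pi_0(R) \otimes_R (A \otimes Q) \simeq A' \otimes Q \simeq 0.\]
The functor $\pi_0(R) \otimes_R -$ preserves the lowest non-zero homotopy group of a non-zero connective $R$-module. Hence $A \otimes Q \simeq 0$, and $(R,P) \to (A,M)$ is a log \'etale chart.
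\end{proof}

\begin{remark}[Animated log rings]
The same proof gives the analog of Theorem \ref{thm:precise} for animated log rings that is indicated in \cite{Lun23}. One drops the gradings, replaces $\E$-spaces by animated commutative monoids, and replaces spectra by objects of the derived category of $\mathbb{Z}$. Condition (2) becomes $A \otimes_{\mathbb{Z}} (M^{\mathrm{gp}}/P^{\mathrm{gp}}) \simeq 0$. The counterpart of fact (a) can be found in \cite[Section 2]{SSV16}, and that of Theorem \ref{thm:lurie} in \cite[Section 2.2.2]{TV08}. Fact (b) is unchanged.
\end{remark}

\end{document}
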